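\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref,fullpage}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{constr}[equation]{Construction}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{ai}{AI Declaration}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}

\title{Tournament Anti-Sidorenko Orientations of Graphs With Many Short Even Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph is \emph{tournament anti-Sidorenko} if no tournament contains it with greater homomorphism density than a large random tournament does. Work on the existence of such orientations has concentrated on special classes of trees. We obtain the following results for graphs with cycles.
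\begin{enumerate}[(1)]
\item Every large $n$-vertex graph with maximum degree at most $(\log n)^{0.49}$ and at least $n^{0.99}$ cycles of length four has a tournament anti-Sidorenko orientation which also forces quasirandomness. In triangle-free graphs, shortest even cycles of any fixed length serve equally well.
\item If the degree is bounded and the number of these cycles is linear, then a positive proportion of all orientations have both properties. For cubic graphs such as prisms and honeycomb tori, the proportion tends to $1/6$.
\item For cycles of length ten, the triangle-free hypothesis is needed, even for outerplanar graphs of maximum degree three.
\end{enumerate}
The first result covers all large grids and all large planar triangulations of bounded degree. It becomes false if $0.49$ is replaced by a constant greater than one.
\end{abstract}

\section{Introduction}
\label{sec:intro}

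Many questions in extremal combinatorics ask whether a random structure contains the most, or the fewest, copies of a given substructure. Sidorenko's inequality for bipartite graphs~\cite{Sidorenko93} is the best known instance. In tournaments, the random construction can be extremal in either direction, and this paper concerns the case in which it is a maximizer.

For an oriented graph $\vec G$ with $a(\vec G)$ arcs and a tournament $\vec T$, let $t(\vec G,\vec T)$ be the probability that a uniformly random map $V(\vec G)\to V(\vec T)$ sends every arc to an arc. A sequence $(\vec T_i)$ of tournaments whose orders tend to infinity is \emph{quasirandom} if $t(\vec F,\vec T_i)\to 2^{-a(\vec F)}$ for every oriented graph $\vec F$; see~\cite{ChungGraham91}.

\begin{defn}
An oriented graph $\vec G$ is \emph{tournament anti-Sidorenko} if every tournament $\vec T$ satisfies $t(\vec G,\vec T)\le 2^{-a(\vec G)}$. It is \emph{quasirandom-forcing} if every sequence $(\vec T_i)$ of tournaments with orders tending to infinity and $t(\vec G,\vec T_i)\to2^{-a(\vec G)}$ is quasirandom.
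\end{defn}

Which graphs have a tournament anti-Sidorenko orientation? Fox, Himwich, Mani and Zhou~\cite{FHMZ} proved that such a graph on $n$ vertices has at most $n\log_2n$ edges, and conjectured that every tree is an example. Their conjecture has been confirmed for paths by Sah, Sawhney and Zhao~\cite{SSZ}, for caterpillars by He, Mani, Nie, Tung and Wei~\cite{HMNTW}, and for spiders with three legs by Chen, Clemen and Noel~\cite{CCN}. He et al.\ also raised the question for general graphs, and constructed a sparse graph with no such orientation.

Positive answers for graphs with cycles have been scarce. Those that we know of concern single cycles~\cite{Griffiths13,GIKK,GKLV}, small tournaments~\cite{CPS}, and constructions relying on vertices with identical neighbourhoods or on repeated isomorphic pieces~\cite{FHMZ,HMNTW}. Our main result needs no structure of this kind. Apart from a degree bound, it only asks for enough short even cycles.

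\begin{defn}
Let $\ell\ge4$ be even. A graph is \emph{$\ell$-admissible} if $\ell=4$, or if it contains neither a triangle nor an even cycle of length less than $\ell$.
\end{defn}

\begin{thm}
\label{th:main}
For every even $\ell\ge4$, the following holds for all sufficiently large $n$. Every $\ell$-admissible graph with $n$ vertices, maximum degree at most $(\log n)^{0.49}$ and at least $n^{0.99}$ cycles of length $\ell$ has an orientation which is tournament anti-Sidorenko and quasirandom-forcing.
\end{thm}

Every graph is $4$-admissible. So, among large graphs obeying the degree bound, the theorem applies to all planar triangulations and quadrangulations, to all Cartesian products of two graphs without isolated vertices, and to all Cayley graphs of abelian groups of degree at least three. The case $\ell=6$ covers the honeycomb. The edge bound of~\cite{FHMZ}, applied to disjoint unions of cliques, shows that the degree bound cannot be raised to $3\log_2n$.

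Our second result counts the orientations. For paths, He et al.~\cite{HMNTW} conjectured that asymptotically half of all orientations are tournament anti-Sidorenko. A disproof is announced in~\cite{CCN}, and exponentially large families are given in~\cite{CCN,ChenLin}. Call an oriented cycle of even length $\ell$ \emph{negative} if the number of its arcs pointing in one of the two directions around it is not congruent to $\ell/2$ modulo two. We write $d^+(v)$ and $d^-(v)$ for out-degree and in-degree.

\begin{thm}
\label{th:typical}
Fix an even $\ell\ge4$, an integer $\Delta\ge2$ and $c>0$. Let $G$ be an $\ell$-admissible graph with $n$ vertices, maximum degree at most $\Delta$ and at least $cn$ cycles of length $\ell$, and let $n\to\infty$.
\begin{enumerate}[(a)]
\item The proportion of orientations of $G$ which are tournament anti-Sidorenko and quasirandom-forcing is bounded away from zero.
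\item Suppose that $G$ has girth $\ell$ and contains no $K_{2,3}$. Then, for all but a $o(1)$ proportion of the orientations of $G$, the orientation is tournament anti-Sidorenko if and only if at least half of its $\ell$-cycles are negative and
\begin{equation}
\label{eq:degreeTest}
\sum_{v\in V(G)}(1+u)^{d^+(v)}(1-u)^{d^-(v)}\le n\qquad\text{for all }u\in[-1,1].
\end{equation}
\item If, in addition, $G$ is $\Delta$-regular, then the proportion of tournament anti-Sidorenko orientations tends to
\[
\frac12\,\mathbb P\left(\sum_{j=2}^\Delta\binom{\Delta}{j}^{1/2}\zeta_ju^{j-2}\le0\text{ for all }u\in[-1,1]\right),
\]
where $\zeta_2,\dots,\zeta_\Delta$ are independent standard Gaussians. For $\Delta=3$, this is $1/6$.
\end{enumerate}
\end{thm}

It is natural to expect that excluding triangles is only a convenience. In fact, three triangles can rule out every orientation of an arbitrarily large graph. Let $H$ be the $12$-vertex graph obtained from a cycle $v_1\dots v_9$ by adding, for each of the edges $v_1v_2$, $v_3v_4$ and $v_6v_7$, a new vertex adjacent to both of its ends.

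\begin{thm}
\label{th:triangles}
If one block of a graph $G$ is isomorphic to $H$ and no other block contains a cycle of length less than $10$, then $G$ has no tournament anti-Sidorenko orientation.
\end{thm}

For example, link $H$ and many $10$-cycles into a chain by adding edges between vertices of degree two. The resulting graph is connected and outerplanar, has maximum degree three, and has linearly many shortest even cycles.

\subsection{Outline of the Paper}

Section~\ref{sec:basic} replaces tournaments by skew-symmetric kernels and bounds the density of every admissible connected graph in terms of those of the two-edge path and the $\ell$-cycle. These bounds follow the approach of Lov\'asz~\cite{Lovasz11} and Fox and Wei~\cite{FoxWei} to the local Sidorenko property, which was adapted to oriented paths and cycles in~\cite{HMNTW}.

We then orient the graph at random. In any one kernel, the expected density equals the random bound, a fact already exploited in~\cite{FHMZ}. The difficulty is to control all kernels at once. As in the work of Chen and Lin~\cite{ChenLin} on paths, we separate small perturbations from large ones. Section~\ref{sec:far} treats the large ones, using a sampling argument to reduce them to a family small enough for a union bound. Section~\ref{sec:near} treats the small ones with a cluster expansion. We combine the two in Section~\ref{sec:proofs} to prove Theorems~\ref{th:main} and~\ref{th:typical}. Section~\ref{sec:triangles}, which depends only on Section~\ref{sec:basic}, proves Theorem~\ref{th:triangles}. Section~\ref{sec:concl} records what remains open.

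\section{Basic Estimates}
\label{sec:basic}

A \emph{kernel} is a function $U:\Omega^2\to[-1,1]$ with $U(x,y)=-U(y,x)$, where $(\Omega,\pi)$ is a finite probability space. Given an oriented graph $\vec F$ with arc set $A(\vec F)$, let the points $x_v$ for $v\in V(\vec F)$ be independent with law $\pi$, and define
\[
t(\vec F,U):=\E\prod_{(u,v)\in A(\vec F)}U(x_u,x_v),\qquad
Z(\vec F,U):=\E\prod_{(u,v)\in A(\vec F)}\bigl(1+U(x_u,x_v)\bigr).
\]
Reversing an arc changes the sign of $t(\vec F,U)$, so $|t(F,U)|$ makes sense for an undirected graph $F$. The function $t$ is multiplicative over components, and
\begin{equation}
\label{eq:expansion}
Z(\vec G,U)=\sum_{S\subseteq A(\vec G)}t(\vec G[S],U),
\end{equation}
where $\vec G[S]$ is the oriented graph formed by the arcs in $S$.

We also regard $U$ as the operator $(Uf)(x)=\E_yU(x,y)f(y)$ on $L^2(\pi)$. Let $\lambda$ be its largest singular value and $\tau_k$ the sum of the $k$th powers of its singular values. Thus $\tau_k^{1/k}$ is its Schatten $k$-norm, which is non-increasing in $k$. Put $g:=U1$ and $\gamma:=\E g^2$. We have
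\[
\tau_2=\E U^2\le1,\qquad \lambda^k\le\tau_k,\qquad\tau_{k+1}\le\lambda\tau_k,\qquad\gamma\le\lambda^2.
\]
The directed two-edge path has density $-\gamma$. Since $\tr U^\ell=(-1)^{\ell/2}\tau_\ell$, an oriented $\ell$-cycle has density $-\tau_\ell$ if it is negative and $\tau_\ell$ otherwise. Throughout, we write
\[
\rho:=\gamma+\tau_\ell.
\]

For a graph $F$, let $N(F)$ be the maximum of $\left|\E\prod_vf_v(x_v)\prod_{(u,v)}U(x_u,x_v)\right|$ over all functions $f_v:\Omega\to[-1,1]$, for any orientation of $F$. Then $|t(F,U)|\le N(F)$.

\begin{lem}
\label{lem:N}
Let $J$ be an induced subgraph of a graph $F$.
\begin{enumerate}[(a)]
\item $N(F)\le N(J)$. Moreover, $N(K_2)\le\lambda$ and $N(C_k)\le\tau_k$.
\item If $F$ has maximum degree at most $\Delta$, then $N(F)\le\lambda^{e(F)/(2\Delta^2)}$.
\item If $F-V(J)$ has an edge each of whose ends has at most one neighbour in $J$, then $N(F)\le2\lambda N(J)$.
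\item If $F$ contains a cycle and has a leaf $w$, then $|t(F,U)|\le\sqrt{\gamma\lambda N(F-w)}$.
\item If an end-block of $F$ is an odd cycle, then $t(F,U)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), fix the variables outside $J$ and absorb the edges leaving $J$ into the functions $f_v$. The bound for $K_2$ is immediate. For $C_k$, the expectation is $\pm\tr(f_1Uf_2U\cdots f_kU)$, and we apply H\"older's inequality for Schatten norms. Part (b) follows because $N$ is multiplicative over components and a greedy choice gives an induced matching with at least $e(F)/(2\Delta^2)$ edges.

For (c), let the edge be $uv$. By (a), we may assume that $V(F)=V(J)\cup\{u,v\}$. Averaging over $x_u$ and $x_v$ leaves a factor $\langle\alpha_{x_i},U\beta_{x_j}\rangle$ for some $i,j\in V(J)$, where all vectors $\alpha_x$ and $\beta_y$ have norm at most one. Grothendieck's inequality (see~\cite{Pisier12}) says that a matrix of inner products of vectors of norm at most one is $K_G$ times a convex combination of matrices $f(x)f'(y)$ with $f,f'$ taking values $\pm1$, where $K_G<2$. As $\|U\beta_y\|\le\lambda$, this proves (c).

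For (d), let $p$ be the neighbour of $w$, and let $\Phi(x)$ be the expectation of the product over the edges of $F-w$ given that $x_p=x$. Then $\E|\Phi|\le N(F-w)$. Also $|\Phi|\le N(F-w-p)\le\lambda$, since $F-w-p$ has an edge. Now apply Cauchy--Schwarz to $|t(F,U)|=|\E g\Phi|$.

For (e), averaging over all vertices of the $k$-cycle except one, which is the cut vertex if there is one, gives a diagonal entry of the skew-symmetric operator $\pm U^k$.
\end{proof}

\begin{lem}
\label{lem:kernels}
An oriented graph $\vec G$ is tournament anti-Sidorenko if and only if $Z(\vec G,U)\le1$ for every kernel $U$. If $Z(\vec G,U)\le e^{-\tau_\ell}$ for every kernel $U$, then $\vec G$ is also quasirandom-forcing.
\end{lem}

\begin{proof}
A tournament $\vec T$ on $m$ vertices gives a kernel $U_{\vec T}$ on $V(\vec T)$, with the uniform measure, which equals $1$ on the arcs. It satisfies
\[
0\le Z(\vec G,U_{\vec T})-2^{a(\vec G)}t(\vec G,\vec T)=O(1/m).
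\]
This proves one implication. For the other, sample $y_1,\dots,y_m$ from $\pi$ and direct each pair $ij$ from $i$ to $j$ with probability $(1+U(y_i,y_j))/2$, independently. The expected density of $\vec G$ tends to $2^{-a(\vec G)}Z(\vec G,U)$.

Under the last hypothesis, $t(\vec G,\vec T_i)\to2^{-a(\vec G)}$ implies that $\tau_\ell\to0$, and so $\lambda\to0$, for the kernels $U_{\vec T_i}$. By \eqref{eq:expansion} and Lemma~\ref{lem:N}(a), we get $Z(\vec F,U_{\vec T_i})\to1$ for every $\vec F$.
\end{proof}

The next lemma is the reason for the definition of admissibility.

\begin{lem}
\label{lem:domination}
Every connected $\ell$-admissible graph $F$ with at least one edge satisfies $|t(F,U)|\le2\rho$.
\end{lem}

\begin{proof}
If $F$ is complete, orient it transitively. Exchanging two consecutive vertices reverses exactly one arc, so $t(F,U)=0$. Assume that $F$ is not complete. Let $\phi_d(x_1,\dots,x_d):=\E_y\prod_iU(x_i,y)$. Then $\E\phi_1^2=\gamma$ and, for $d\ge2$,
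\[
\E\phi_d^2=\E_{y,y'}\bigl(\E_xU(x,y)U(x,y')\bigr)^d\le\tau_4.
\]
If two non-adjacent vertices have degrees $d$ and $d'$, then averaging over them first and applying Cauchy--Schwarz gives $|t(F,U)|\le(\E\phi_d^2\,\E\phi_{d'}^2)^{1/2}$. This settles the case $\ell=4$ and the case that $F$ has two leaves.

So let $\ell\ge6$ and suppose that $F$ has at most one leaf. Then some end-block is $2$-connected. By Lemma~\ref{lem:N}(e), we may assume that it is not an odd cycle, and so it contains an even cycle. Let $C$ be a shortest even cycle of $F$, let $k\ge\ell$ be its length, and put $J:=F[V(C)]$. If $J=C$, then Lemma~\ref{lem:N}(a) finishes the proof. Suppose that $C$ has a chord.

A \emph{link} is a chord of $C$, or a two-edge path with its ends on $C$ and its middle vertex off $C$. The ends of a link divide $C$ into two segments. Since $k\ge6$ is minimal, the link forms an odd cycle with each segment. Since $F$ has no triangle, the link is shorter than each segment. In particular, the segments of our chord have even lengths $a$ and $b$ with $4\le a\le b$, and $k\ge8$.

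We claim that there is no second link. If a second link does not cross the chord, then replacing two edge-disjoint segments of $C$ by these two links gives a shorter even cycle. If it crosses the chord, then there are two cycles which each use both links and two opposite segments between their ends. Each is even, being the symmetric difference of two odd cycles. Their lengths sum to at most $k+6<2k$, which is again a contradiction.

Thus $J$ is $C$ with one chord, and every vertex outside $J$ has at most one neighbour in $J$. Put $\mu:=\tau_k^{1/k}$, so that $\lambda\le\mu\le1$. Average over the interior vertices of the two segments, and apply Cauchy--Schwarz over the ends of the chord. H\"older's inequality for Schatten norms then gives $N(J)\le(\tau_{2a}\tau_{2b})^{1/2}$. Here $\tau_{2b}\le\mu^{2b}$ because $2b\ge k$. Interpolating between $\tau_2\le1$ and $\tau_k$ gives $\tau_{2a}\le\tau_k^{(2a-2)/(k-2)}\le\mu^{2a-2}$. Hence
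\[
\lambda N(J)\le\mu\cdot\mu^{k-1}=\tau_k\le\tau_\ell.
\]
If $F-V(J)$ has an edge, then we are done by Lemma~\ref{lem:N}(c). If it has a vertex but no edge, then that vertex is a leaf of $F$, and parts (a) and (d) give $|t(F,U)|\le\sqrt{\gamma\tau_\ell}\le\rho$. Finally, if $F=J$, then $t(F,U)=\pm\E\,U(x,y)U^a(x,y)U^b(x,y)=0$, because the operator powers $U^a$ and $U^b$ are symmetric.
\end{proof}

Under the hypotheses of Theorem~\ref{th:typical}(b), only stars and $\ell$-cycles come close to this bound.

\begin{lem}
\label{lem:strict}
Let $F$ be a connected graph with at least one edge, no cycle of length less than $\ell$ and no $K_{2,3}$. If $F$ is neither a star nor $C_\ell$, then $|t(F,U)|\le2\sqrt\lambda\,\rho$.
\end{lem}

\begin{proof}
Suppose that two leaves have distinct neighbours, and take a shortest path between these neighbours. Fix all variables except those of this path and the two leaves. The remaining average is $\langle g,Kg\rangle$, where $K$ is a product of diagonal contractions and at least one copy of $\pm U$. Thus $|t(F,U)|\le\lambda\gamma$. If two leaves have the same neighbour $p$, then $F-p$ has an edge, and fixing $x_p$ gives the same bound.

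Otherwise $F$ has at most one leaf. A shortest cycle $C$ is induced and has length $k\ge\ell$. If $F$ has a leaf, then Lemma~\ref{lem:N}(d) gives $|t(F,U)|\le\sqrt{\lambda\gamma\tau_\ell}$. If $k>\ell$, then $N(F)\le\lambda\tau_\ell$. In the remaining case, our hypotheses imply that every vertex outside $C$ has at most one neighbour on $C$. As there are no leaves and $F\ne C$, the graph $F-V(C)$ has an edge, and Lemma~\ref{lem:N}(c) gives $N(F)\le2\lambda\tau_\ell$.
\end{proof}

We close the section with an identity for random orientations. Once a reference orientation of a subgraph $B$ of $G$ is fixed, the \emph{sign} of $B$ in an orientation $\vec G$ is $1$ or $-1$ according as the two orientations differ on an even or an odd number of edges of $B$.

\begin{lem}
\label{lem:average}
Let $B_1,\dots,B_m$ be vertex-disjoint subgraphs of $G$, each having an edge, and let $\xi_1,\dots,\xi_m$ be their signs in a uniformly random orientation $\vec G$. Then
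\[
\E\bigl[Z(\vec G,U)\mid\xi_1,\dots,\xi_m\bigr]=\prod_{j=1}^m\bigl(1+t(\vec B_j,U)\bigr).
\]
This remains true if the independent points $x_v$ are given different laws.
\end{lem}

\begin{proof}
If an edge set $S$ is not a union of sets $E(B_j)$, then its term in \eqref{eq:expansion} can be negated without changing any $\xi_j$, by reversing either one edge outside all $B_j$ or two edges of one $B_j$. So this term has conditional mean zero. The other terms sum to the stated product.
\end{proof}

\section{Large Perturbations Via Sampling}
\label{sec:far}

In this section and the next, $\ell$ is fixed, $n$ is large, and $G$ is a graph as in Theorem~\ref{th:main}. We let $\Delta$ be an integer upper bound on its maximum degree with $2\le\Delta\le(\log n)^{0.49}$. In particular, $2^\Delta=n^{o(1)}$. A kernel is \emph{large} if $\tau_\ell\ge n^{-0.01}$ and \emph{small} otherwise.

\begin{prop}
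\label{prop:far}
With probability at least $1-\exp(-n^{0.95})$, a uniformly random orientation $\vec G$ satisfies $Z(\vec G,U)\le\exp(-n^{0.95})$ for all large kernels $U$ simultaneously.
\end{prop}

Colour $G$ greedily with $r:=\Delta^{\ell+1}$ colours so that distinct vertices at distance at most $\ell$ have different colours. Let $V_1,\dots,V_r$ be the colour classes. Each vertex is on at most $\Delta^\ell$ cycles of length $\ell$. By a greedy choice and the pigeonhole principle, there are $m\ge n^{0.98}$ vertex-disjoint $\ell$-cycles $B_1,\dots,B_m$ with the same cyclic sequence of colours $c_1,\dots,c_\ell$. These colours are distinct.

Put $q:=\lceil n^{0.3}\rceil$ and $\delta:=n^{-0.05}$. For $i\in[r]$, let $X_i:=\{i\}\times\{0,\dots,q\}$, where $(i,0)$ has mass $\delta$ and each other point has mass $(1-\delta)/q$. A \emph{model} is a skew-symmetric matrix $M$ indexed by $X_1\cup\dots\cup X_r$ with entries in $[-1,1]$. We define $Z(\vec G,M)$ as before, except that $x_v$ is drawn from $X_i$ when $v\in V_i$. Also let
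\[
\theta(M):=\E\,M(y_1,y_2)M(y_2,y_3)\cdots M(y_\ell,y_1),
\]
where the $y_j$ are drawn independently from the spaces $X_{c_j}$. Let $\mathcal M$ be the set of models whose entries are multiples of $1/n$ and which satisfy $|\theta(M)|\ge n^{-0.01}/2$. Then
\begin{equation}
\label{eq:models}
|\mathcal M|\le(2n+1)^{r^2(q+1)^2}\le\exp(n^{0.61}).
\end{equation}

Although a model has far fewer points than $G$ has vertices, models capture every large kernel in the following sense.

\begin{lem}
\label{lem:sampling}
For every orientation $\vec G$ and every large kernel $U$, there exists $M\in\mathcal M$ with $Z(\vec G,U)\le\exp(3n^{0.95})Z(\vec G,M)$.
\end{lem}

\begin{proof}
Add a point $*$ to $\Omega$, with $U(*,x)=U(x,*)=0$ for all $x$. Let $\pi^*$ give mass $\delta$ to $*$ and agree with $(1-\delta)\pi$ on $\Omega$. Independently for each $i\in[r]$, take $q$ independent samples from $\pi$. Let $\pi_i$ give mass $\delta$ to $*$ and mass $(1-\delta)/q$ to each of these samples.

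For $0\le i\le r$, let $Z_i$ be the value of $Z(\vec G,U)$ when the vertices of $V_j$ have law $\pi_j$ for $j\le i$ and law $\pi^*$ for $j>i$. All $Z_i$ are positive, and $Z_0\ge(1-\delta)^nZ(\vec G,U)$. Moreover, $Z_r=Z(\vec G,M')$ for the model $M'$ which records the values of $U$ on the samples, with $(i,0)$ corresponding to $*$.

We compare $Z_i$ with $Z_{i-1}$, conditioning on the samples for the colours less than $i$. Given an assignment $x$ of points to the vertices outside $V_i$, and given $v\in V_i$, consider the function
\[
y\mapsto\prod_{(v,w)\in A(\vec G)}\bigl(1+U(y,x_w)\bigr)\prod_{(w,v)\in A(\vec G)}\bigl(1+U(x_w,y)\bigr).
\]
Let $h_v(x)$ and $h'_v(x)$ be its means under $\pi^*$ and $\pi_i$, respectively. The function takes values in $[0,2^\Delta]$ and equals $1$ at $*$. So both means are at least $\delta$, and $h_v'(x)$ has expectation $h_v(x)$ and variance at most $4^\Delta/q$. It follows that
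\begin{equation}
\label{eq:onevertex}
\E\,\bigl|\log h'_v(x)-\log h_v(x)\bigr|\le\frac{2^\Delta}{\delta\sqrt q}.
\end{equation}
Let $\nu$ be the probability measure on the assignments $x$ which is proportional to their contributions to $Z_{i-1}$. It does not depend on the samples for colour $i$. Since $V_i$ is an independent set, Jensen's inequality gives
\[
\log\frac{Z_i}{Z_{i-1}}=\log\sum_x\nu(x)\prod_{v\in V_i}\frac{h'_v(x)}{h_v(x)}\ge-\sum_x\nu(x)\sum_{v\in V_i}\bigl|\log h'_v(x)-\log h_v(x)\bigr|.
\]
Summing over $i$ and using \eqref{eq:onevertex}, we see that the positive part of $\log(Z_0/Z_r)$ has expectation at most $n2^\Delta/(\delta\sqrt q)\le n^{0.9+o(1)}$. Thus $Z_0\le\exp(n^{0.91})Z_r$ with probability $1-o(1)$.

Because $c_1,\dots,c_\ell$ are distinct, $\theta(M')$ has mean $(1-\delta)^\ell\tr U^\ell$. It is an average of $q^\ell$ terms in $[-1,1]$, any two of which are independent unless they share a sample. So its variance is at most $\ell/q$, and $|\theta(M')|\ge\frac34n^{-0.01}$ with probability $1-o(1)$.

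Fix samples for which both events hold. Obtain $M$ by rounding every entry of $M'$ towards zero to a multiple of $1/n$. This changes $\theta$ by at most $\ell/n$, so $M\in\mathcal M$. Also $1+M'\le(1+1/n)(1+M)$ entrywise, so $Z(\vec G,M')\le e^\Delta Z(\vec G,M)$. The lemma follows because $(1-\delta)^{-n}\exp(n^{0.91}+\Delta)\le\exp(3n^{0.95})$.
\end{proof}

We now condition on short cycles, an idea familiar from the small subgraph conditioning method~\cite{RW}.

\begin{proof}[Proof of Proposition~\ref{prop:far}]
Fix $M\in\mathcal M$ and write $\theta=\theta(M)$. Let $\xi_j$ be the sign of $B_j$ relative to the direction $c_1,\dots,c_\ell$. These signs are independent and uniform. By Lemma~\ref{lem:average}, the conditional mean of $Z(\vec G,M)$ given the signs is $\prod_j(1+\xi_j\theta)$. Hence, by Jensen's inequality,
\[
\E\sqrt{Z(\vec G,M)}\le\left(\frac{\sqrt{1+\theta}+\sqrt{1-\theta}}2\right)^m\le\exp(-m\theta^2/8)\le\exp(-n^{0.96}/32).
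\]
By Markov's inequality and \eqref{eq:models}, the probability that $Z(\vec G,M)>\exp(-4n^{0.95})$ for some $M\in\mathcal M$ is at most
\[
\exp\bigl(n^{0.61}+2n^{0.95}-n^{0.96}/32\bigr)\le\exp(-n^{0.95}).
\]
Outside this event, Lemma~\ref{lem:sampling} gives the desired bound for every large kernel.
\end{proof}

\section{Small Perturbations Via Cluster Expansion}
\label{sec:near}

For small kernels, we expand the logarithm of $Z$. Such expansions were applied to homomorphism densities of bounded degree graphs by Borgs, Chayes, Kahn and Lov\'asz~\cite{BCKL}. They assume that the edge weights are close to $1$ on average at every vertex, whereas for us convergence comes from a small operator norm.

A \emph{polymer} is a connected subgraph of $G$ with at least one edge. Given real weights $w(F)$ on the polymers, let $\Xi$ be the sum of $\prod_{F\in\mathcal F}w(F)$ over all sets $\mathcal F$ of pairwise vertex-disjoint polymers. A \emph{cluster} is a non-empty sequence $\Gamma=(F_1,\dots,F_j)$ of polymers, with repetitions allowed, whose union is connected. Its \emph{size} is $\|\Gamma\|:=\sum_ie(F_i)$, and we put $w(\Gamma):=\prod_iw(F_i)$. Let $I(\Gamma)$ be the graph on $[j]$ in which two indices are adjacent if their polymers share a vertex, and set
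\[
\varphi(\Gamma):=\frac1{j!}\sum_{I'}(-1)^{e(I')},
\]
where $I'$ ranges over the connected spanning subgraphs of $I(\Gamma)$. The sum is the linear coefficient of the chromatic polynomial of $I(\Gamma)$, which has absolute value at most $(j-1)!$. So $|\varphi(\Gamma)|\le1$, and $\varphi(\Gamma)=1$ when $j=1$. We use the following case of the Koteck\'y--Preiss theorem.

\begin{lem}[Koteck\'y and Preiss~\cite{KP}; see also {\cite[Chapter~5]{FV}}]
\label{lem:KP}
Let $0<\alpha\le1$. Suppose that $\sum_{F\ni v}|w(F)|\,e^{|V(F)|}\alpha^{-e(F)}\le1$ for every vertex $v$. Then $\Xi>0$ and $\log\Xi=\sum_\Gamma\varphi(\Gamma)w(\Gamma)$. Moreover, for every polymer $F$, the sum of $|\varphi(\Gamma)w(\Gamma)|\alpha^{-\|\Gamma\|}$ over the clusters sharing a vertex with $F$ is at most $|V(F)|$.
\end{lem}

Put $K:=804\ell\Delta^2$. Our degree bound is chosen so that $K^{O(K)}=n^{o(1)}$. Let $\mathcal C$ contain one graph from each isomorphism class of connected graphs with between $1$ and $K$ edges. Fix an orientation $\vec F$ of each $F\in\mathcal C$, directing stars away from the centre and making $C_\ell$ alternate in direction. Thus the $j$-edge star has density $\E g^j$ and the $\ell$-cycle has density $\tau_\ell$. Transfer this orientation to each copy of $F$ in $G$ by some fixed isomorphism, and use it as the reference orientation of that copy. Given an orientation of $G$, let $X_F$ be the sum of the signs of all copies of $F$.

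\begin{prop}
\label{prop:near}
Let $\mathcal B$ be a family of vertex-disjoint polymers, each with at most $\ell$ vertices. Let $\vec G$ be a uniformly random orientation conditioned on prescribed signs for the members of $\mathcal B$. There is a function $Y\ge0$ of the orientation alone, with $\E Y\le K^{O(K)}\sqrt n$, such that every outcome and every small kernel $U$ satisfy
\begin{equation}
\label{eq:nearCrude}
\log Z(\vec G,U)\le\log\E Z(\vec G,U)+2\rho+2\rho Y.
\end{equation}
If $\mathcal B$ is empty, then they also satisfy
\begin{equation}
\label{eq:nearFine}
\log Z(\vec G,U)\le\sum_{F\in\mathcal C}X_F\,t(\vec F,U)+2\rho+4\rho^2Y.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\lambda>0$. Give each polymer the weight equal to its density in $U$, with the orientation inherited from $\vec G$. Then $\Xi=Z(\vec G,U)$ by \eqref{eq:expansion}. Since $\lambda^\ell\le\tau_\ell<n^{-0.01}$, we have
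\[
\alpha:=\lambda^{1/(4\Delta^2)}\le\exp\left(-\frac{(\log n)^{0.02}}{400\ell}\right)=o(\Delta^{-2}).
\]
By Lemma~\ref{lem:N}(b), a polymer with $k$ edges has weight at most $\alpha^{2k}$ in absolute value. At most $\Delta^{2k}$ such polymers contain a given vertex, as each is traced by a closed walk of length $2k$. The hypothesis of Lemma~\ref{lem:KP} therefore holds, because $\sum_{k\ge1}\Delta^{2k}e^{k+1}\alpha^k\le1$. Summing its last conclusion over the one-edge polymers gives
\begin{equation}
\label{eq:tail}
\sum_{\|\Gamma\|>K}|\varphi(\Gamma)w(\Gamma)|\le\Delta n\,\alpha^K=\Delta n\,\lambda^{201\ell}\le\Delta n\cdot n^{-2}\tau_\ell\le\rho.
\end{equation}

The \emph{type} of a cluster of size at most $K$ is the sequence $T=(F_1,\dots,F_j)$ of members of $\mathcal C$ isomorphic to its polymers. Put $w_T:=\prod_it(\vec F_i,U)$. Let $X_T$ be the sum, over the clusters $\Gamma$ of type $T$, of $\varphi(\Gamma)$ times the product of the signs of the polymers of $\Gamma$. Thus $w_T$ depends only on the kernel and $X_T$ only on the orientation. By \eqref{eq:tail}, every orientation satisfies
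\[
\Bigl|\log Z(\vec G,U)-\sum_TX_Tw_T\Bigr|\le\rho.
\]
Subtracting expectations and using $\E\log Z\le\log\E Z$, we obtain
\begin{equation}
\label{eq:centred}
\log Z(\vec G,U)\le\log\E Z(\vec G,U)+2\rho+\sum_T(X_T-\E X_T)w_T.
\end{equation}

Define $Y:=\sum_T|X_T-\E X_T|$. There are $K^{O(K)}$ types, and each vertex lies in $K^{O(K)}$ clusters of size at most $K$. The terms of $X_T$ belonging to two clusters are independent unless the clusters meet each other or meet the same member of $\mathcal B$. Every term lies in $[-1,1]$, so $X_T$ has variance at most $K^{O(K)}n$. Hence $\E Y\le K^{O(K)}\sqrt n$.

Subgraphs of $G$ are $\ell$-admissible. So, for each type that occurs, Lemma~\ref{lem:domination} gives $|w_T|\le2\rho$, and $|w_T|\le4\rho^2$ if $T$ has at least two entries. The first bound turns \eqref{eq:centred} into \eqref{eq:nearCrude}. If $\mathcal B$ is empty, then $\E Z(\vec G,U)=1$, and the one-entry type $(F)$ has $X_{(F)}=X_F$ and $\E X_F=0$. The second bound then gives \eqref{eq:nearFine}.
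\end{proof}

\section{Finding and Counting Orientations}
\label{sec:proofs}

The error in Proposition~\ref{prop:near} is about $\sqrt n\,\rho$. To prove Theorem~\ref{th:main}, we outweigh it with a bias which is too weak to disturb Proposition~\ref{prop:far}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $b:=\lceil n^{2/3}\rceil$. Let $\mathcal B$ consist of $b$ of the disjoint $\ell$-cycles from Section~\ref{sec:far}, together with a two-edge path from each of $b$ others. Orient $G$ uniformly at random, conditioned on these cycles being negative and these paths being directed. This prescribes $2b$ signs, so the event has probability $4^{-b}$. By Lemma~\ref{lem:average},
\[
\E Z(\vec G,U)=(1-\tau_\ell)^b(1-\gamma)^b\le e^{-b\rho}.
\]
Since $\E Y\le n^{1/2+o(1)}$, we have $2+2Y\le b/2$ with probability $1-o(1)$. In that case, \eqref{eq:nearCrude} gives $Z(\vec G,U)\le e^{-b\rho/2}$ for all small kernels.

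Under our conditioning, the conclusion of Proposition~\ref{prop:far} fails with probability at most $4^b\exp(-n^{0.95})=o(1)$. So some orientation satisfies both bounds. As $\tau_\ell\le1$, it has $Z(\vec G,U)\le e^{-\tau_\ell}$ for every kernel, and Lemma~\ref{lem:kernels} completes the proof.
\end{proof}

When the degree is bounded, a large enough bias arises by chance with probability bounded away from zero.

\begin{proof}[Proof of Theorem~\ref{th:typical}]
Now $K$ and $\mathcal C$ are fixed, and $\vec G$ is uniformly random. Let $n_F=O(n)$ be the number of copies of $F\in\mathcal C$ in $G$. It is enough to prove each assertion along every sequence of graphs on which all ratios $n_F/n$ converge, since any sequence of counterexamples has such a subsequence. Write $P$ for the two-edge path and $C$ for the $\ell$-cycle. The limits of $n_P/n$ and $n_C/n$ are positive.

The signs of distinct polymers are orthonormal and have mean zero. Each is independent of the family of signs of all polymers edge-disjoint from it. The central limit theorem for bounded variables with a dependency graph of bounded degree~\cite{Janson88}, applied to linear combinations, shows that $(X_F/\sqrt n)_{F\in\mathcal C}$ converges in distribution to a vector $(W_F)_{F\in\mathcal C}$ of independent centred Gaussians. The variance of $W_F$ is $\lim n_F/n$, so $W_P$ and $W_C$ are non-degenerate.

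Both $\lambda$ and $\rho$ tend to zero uniformly over small kernels, and $\E Y=O(\sqrt n)$. So, with probability $1-o(1)$, the conclusion of Proposition~\ref{prop:far} holds and, by \eqref{eq:nearFine},
\begin{equation}
\label{eq:linear}
\log Z(\vec G,U)\le\sum_{F\in\mathcal C}X_F\,t(\vec F,U)+o(\sqrt n)\rho
\end{equation}
uniformly over all small kernels.

For (a), consider the event
\[
\max\{X_P,X_C\}<-\sqrt n-2\sum_{F\ne P,C}|X_F|.
\]
The corresponding open event for $(W_F)$ has positive probability, so the probability of this event is bounded away from zero. On it, \eqref{eq:linear} and Lemma~\ref{lem:domination} give $\log Z(\vec G,U)\le-(1-o(1))\sqrt n\,\rho$ for all small kernels. Now apply Lemma~\ref{lem:kernels}.

For (b), write $X_j$ for $X_F$ when $F$ is the $j$-edge star. Expanding the product at each vertex gives
\[
S(u):=\sum_v(1+u)^{d^+(v)}(1-u)^{d^-(v)}-n=\sum_{j=2}^\Delta X_ju^j,
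\]
where the linear term vanishes since the in-degrees and out-degrees have equal sums. Let $R:=\max_{|u|\le1}\sum_{j=2}^\Delta X_ju^{j-2}$. The two conditions in (b) say that $X_C\le0$ and $R\le0$.

Both are necessary. Let $U_0$ be the kernel of the cyclic triangle. It has $g=0$, so graphs with a leaf have density zero in it. As $G$ has girth $\ell$,
\[
Z(\vec G,\varepsilon U_0)=1+\varepsilon^\ell X_C\,\tau_\ell(U_0)+O(\varepsilon^{\ell+1})\qquad\text{as }\varepsilon\to0.
\]
Next, take two points $p,p'$ of masses $\varepsilon$ and $1-\varepsilon$, and set $U(p,p')=u$. Then $Z(\vec G,U)=1+\varepsilon S(u)+O(\varepsilon^2)$. Necessity follows from Lemma~\ref{lem:kernels}.

For sufficiency, Lemma~\ref{lem:strict} lets us absorb all terms of \eqref{eq:linear} other than those of stars and $C$ into the error, with probability $1-o(1)$. The stars contribute $\E S(g)\le R\gamma$. Hence
\[
\log Z(\vec G,U)\le R\gamma+X_C\tau_\ell+o(\sqrt n)\rho
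\]
for all small kernels. So, for each fixed $\eta>0$, the orientations with $\max\{R,X_C\}\le-\eta\sqrt n$ which are not tournament anti-Sidorenko have probability $o(1)$. The limit of $X_C/\sqrt n$ is $W_C$, and the limit of $R/\sqrt n$ is $W_P$ plus a variable independent of $W_P$. Neither has an atom. Letting $\eta\to0$ proves (b).

For (c), the limits of $X_C/\sqrt n$ and $R/\sqrt n$ are independent, the first is symmetric, and there are $\binom\Delta jn$ stars with $j\ge2$ edges. This gives the formula. When $\Delta=3$, the event in it is $\sqrt3\,\zeta_2+|\zeta_3|\le0$. This is a sector of angle $2\pi/3$, and so it has probability $1/3$.
\end{proof}

\section{Three Triangles}
\label{sec:triangles}

The shortest even cycles of $H$ have length $10$. We show that the conclusion of Lemma~\ref{lem:domination} fails for $H$ by an unbounded factor.

\begin{constr}
\label{constr:H}
There is a sequence of non-zero kernels with $g=0$ along which $|t(H,U)|/\tau_{10}\to\infty$.
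\end{constr}

\begin{proof}
Let $Q(y):=\sum_{i=1}^ky_iy_{k+i}$ on $\mathbb F_3^{2k}$, and put $h(y,y'):=\cos(2\pi Q(y-y')/3)$. Under the uniform measure, the characters diagonalize the symmetric operator $h$, and its eigenvalues are $3^{-k}\cos(2\pi Q(\xi)/3)$ for $\xi\in\mathbb F_3^{2k}$. At least a third of them equal $3^{-k}$ and the rest equal $-3^{-k}/2$. Therefore $\tr h^3\ge3^{-k}/4$, while the Schatten $10$-norm of $h$ is at most $\varepsilon:=3^{-4k/5}$.

Let $\phi$ take the values $1,-1/2,-1/2$ on $\mathbb F_3$. Its mean is zero and its second and third moments are positive. For each edge $e$ of $H$, define a symmetric function on pairs of points of $X:=\mathbb F_3^{2k}\times\mathbb F_3$ by
\[
L_e\bigl((y,z),(y',z')\bigr):=\begin{cases}\phi(z)\phi(z')h(y,y')&\text{if $e$ lies in a triangle},\\ \varepsilon\,\phi(z)\phi(z')&\text{otherwise}.\end{cases}
\]
Fix an orientation $\vec H$ and signs $s_e\in\{-1,1\}$. On $V(H)\times X$, with the uniform measure, put
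\[
U\bigl((u,x),(v,x')\bigr)=-U\bigl((v,x'),(u,x)\bigr)=s_eL_e(x,x')
\]
for each arc $e=(u,v)$, and let all other entries be zero. Then $g=0$. Each of the $30$ non-zero blocks has Schatten $10$-norm at most $\varepsilon$, so $\tau_{10}\le(30\varepsilon)^{10}=O(3^{-8k})$.

Now choose the signs uniformly at random and average $t(\vec H,U)\prod_es_e$. A map $V(H)\to V(H)$ of first coordinates contributes only if it sends edges to edges and covers every edge an odd number of times. Such a map is an automorphism. The paths between the three triangles have the distinct lengths $1$, $2$ and $3$, so the only automorphism is the identity. As the triangles are vertex-disjoint and six edges lie outside them, the average equals
\[
12^{-12}\,\varepsilon^6(\tr h^3)^3\prod_{v\in V(H)}\E\phi^{d(v)}\ge c_0\,3^{-39k/5}
\]
for an absolute constant $c_0>0$. Some choice of signs therefore has $|t(H,U)|\ge c_03^{-39k/5}$. Since $39/5<8$, the result follows on letting $k\to\infty$.
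\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:triangles}]
Fix an orientation $\vec G$ and a kernel $U$ from Construction~\ref{constr:H}. Consider the subgraph $F$ formed by a non-empty set of edges in \eqref{eq:expansion}. If $F$ has a leaf, then its density is zero because $g=0$. If $F$ has no leaf and is not contained in $H$, then it contains a cycle in another block of $G$. A shortest such cycle is induced in $F$, so $|t(F,U)|\le\tau_{10}$.

Suppose that $F\subseteq H$ has no leaf. If all cycles of $F$ are triangles, then $t(F,U)=0$ by Lemma~\ref{lem:N}(e). Otherwise $F$ contains all six edges outside the triangles. From each triangle, it then contains the edge on the $9$-cycle, the other two edges, or all three. If the second option occurs, then $F$ has an induced cycle of length at least $10$, and $|t(F,U)|\le\tau_{10}$. If not, then $F$ is the $9$-cycle with $j$ triangles. For $j\le2$, direct all edges the same way around the cycle. A reflection of $F$ reverses all $9+2j$ arcs, so $t(F,U)=0$. Altogether,
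\[
Z(\vec G,\pm U)=1\pm t(\vec H,U)+O_G(\tau_{10}),
\]
where $\vec H$ has the orientation inherited from $\vec G$, and we have used that $H$ has $15$ edges. Far enough along the sequence, one of these two values exceeds $1$. By Lemma~\ref{lem:kernels}, $\vec G$ is not tournament anti-Sidorenko.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Our theorems require many even cycles and a very large number of vertices. In particular, they do not settle the conjecture of~\cite{FHMZ} that every tree has a tournament anti-Sidorenko orientation.

It would be interesting to know whether Theorem~\ref{th:main} holds for maximum degree $c\log n$, for some $c=c(\ell)>0$. This would be sharp up to the constant. The sampling argument of Section~\ref{sec:far} only needs $2^\Delta$ to be a small power of $n$, so the obstacle lies in Section~\ref{sec:near}. We also do not know whether a random cubic graph, which has few short cycles, typically has a tournament anti-Sidorenko orientation.

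\begin{ai}
This paper, including its proofs, was produced by an AI system. No step relies on a computer calculation.
\end{ai}

\end{document}
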